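\documentclass[12pt]{amsart}
\title{Large implies complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\pac}{\mathrm{PAC}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Zz}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
We show that every large field has an elementary extension which is the fraction field of a complete local domain other than a field.
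This strengthens the theorem of Johnson, Tran, Walsberg, and Ye, which gives a henselian local domain.
The elementary extension cannot be avoided even if one only asks for a generalized t-henselian topology: every $\pac$ field that is not separably closed has arbitrarily saturated elementary extensions with no such topology.
There is also a pseudofinite example of cardinality $\aleph_1$.
This answers a question of Johnson.
Finally, the local domain cannot in general have finite Krull dimension.
\end{abstract}

\maketitle

\section{Introduction}
A field $K$ is called \textbf{large} when every smooth $K$-curve has either no $K$-points or infinitely many.
The class was isolated by Pop~\cite{pop-embedding}.
It contains the real closed fields, the non-trivially valued henselian fields, and the pseudo-algebraically closed ($\pac$) fields, and hence the pseudofinite fields.

\medskip
Call a local domain \textbf{proper} unless it is a field.
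Efroymson~\cite{efroymson} and Pop~\cite{pop-henselian} proved that proper henselian local domains have large fraction fields, the motivating examples being complete rings such as $K[[x,y]]$.
Johnson, Tran, Walsberg, and Ye proved a converse~\cite[Thm.~A, Cor.~8.9]{JTWY}: each large field has an elementary extension which is the fraction field of a proper henselian local domain.
The ring $(R,\mm)$ built in \cite[Thm.~8.8]{JTWY} is far from complete, since $\bigcap_n \mm^n \neq 0$.
We show that complete rings already account for all theories of large fields.
Here $(R,\mm)$ is \textbf{complete} if $R \to \varprojlim R/\mm^n$ is bijective; $R$ need not be noetherian.

\begin{thmA}
A field $K$ is large if and only if there is a proper complete local domain $R \supseteq K$ with residue field $K$ such that $\Frac(R)$ is an elementary extension of $K$.
One can take $|R| = |K|^{\aleph_0}$.
\end{thmA}

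The cardinality is optimal because any such $R$ contains a copy of $K[[t]]$.
Theorem~A is proved in Section~\ref{sec:complete}.
From \cite{JTWY} we keep the idea of writing a given element $y$ as a quotient $(ys)/s$ of new infinitesimals.
Following Johnson~\cite{johnson-gt}, we obtain infinitesimals from existential closedness in Laurent series and not from the \'etale-open topology.
The new point is to build a chain of complete rings in which each is a retract of the later ones.
The retractions embed the completion of a union into an ultrapower, which lets us pass limit stages without changing the theory.

\medskip
One would like to dispense with the elementary extension.
For rings this is impossible: $\mathbb{R}$ and $\mathbb{F}_p^{\alg}$ are not fraction fields of proper henselian local domains~\cite[\S10.3]{JTWY}.
However, both fields carry \textbf{gt-henselian} topologies, that is, field topologies satisfying the inverse function theorem for polynomial maps~\cite{DWY}.
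So does the fraction field of any proper henselian local domain.
Johnson proved that every countable large field has a gt-henselian topology, and asked whether every large field has one~\cite[Thm.~1.2, Question~1.3]{johnson-gt}.
A positive answer would be a form of ``large implies henselian'' with no change of field and no extra hypothesis.
Our second theorem gives a negative answer, in ZFC.

\begin{thmB}
Let $k$ be a $\pac$ field which is not separably closed and let $\lambda \ge |k|$ be a regular cardinal.
\begin{enumerate}[leftmargin=*]
\item There is an elementary extension $K$ of $k$ of cardinality $\lambda^+$ which has no gt-henselian topology. In particular, $K$ is not the fraction field of a proper henselian local domain.
\item If $\kappa$ is uncountable and $\lambda^{<\kappa} = \lambda$, then $K$ can be chosen $\kappa$-saturated.
\end{enumerate}
\end{thmB}

Taking $k$ countable and pseudofinite gives a pseudofinite counterexample of cardinality $\aleph_1$, the least cardinality allowed by Johnson's theorem.
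Part (2) shows that no fixed degree of saturation can replace the elementary extension in Theorem~A or in \cite[Thm.~A]{JTWY}.
On the other hand, a large field which is saturated in its own cardinality $\mu = \mu^{<\mu} > \aleph_0$ is itself the fraction field of a proper complete local domain (Corollary~\ref{cor:saturated}).
Theorem~B is proved in Section~\ref{sec:no-topology}, after some preparation in Section~\ref{sec:full}.
A gt-henselian topology yields an independent set of full cardinality in a certain definable graph, and we use a strong coloring of Todorcevic to prevent such sets from appearing.

\medskip
One could also ask for a smaller ring in Theorem~A.
Noetherian rings do not suffice~\cite[\S10.3]{JTWY}.
In Section~\ref{sec:dimension} we show that finite-dimensional rings do not suffice either.

\begin{thmC}
There is a large field $K$ such that every proper henselian local domain $R$ with $\Frac(R) \equiv K$ has infinite Krull dimension.
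\end{thmC}

\subsection*{A note on the title}
As in \cite{JTWY}, the title has to be read as a statement about theories of fields.
Theorem~B shows that the literal reading fails even after ``complete'' is weakened to ``has a gt-henselian topology''.

\section{Conventions and background}\label{sec:background}

Rings are commutative and unital.
The letters $\kappa,\lambda,\mu$ denote infinite cardinals.

\subsection{Complete rings}
Given $t$ in a ring $A$, we call $A$ \textbf{$t$-complete} if $A \to \varprojlim A/t^nA$ is bijective.
Equivalently, $\bigcap_n t^nA = 0$ and every series $\sum_n a_nt^n$ with $a_n \in A$ converges $t$-adically.
A \textbf{retraction} of a ring onto a subring $A$ is a ring homomorphism to $A$ which is the identity on $A$.
Fact~\ref{fact:completion} comes from \cite[Tags~05GG, 04GM]{stacks}.

\begin{fact}\label{fact:completion}
The ring $\widehat{A} = \varprojlim A/t^nA$ is $t$-complete, and $A/t^nA \to \widehat{A}/t^n\widehat{A}$ is bijective for all $n$.
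Complete local rings are henselian.
\end{fact}

\subsection{Gt-henselian topologies}
By convention a field topology is Hausdorff and non-discrete.
It is \textbf{gt-henselian} if every polynomial map $K^n \to K^n$ is a local homeomorphism at each point where its Jacobian is invertible.
This is equivalent to the original \cite[Def.~8.1]{DWY}; see \cite[Prop.~6.2]{johnson-nip} and \cite[\S1]{johnson-gt}.
The next fact is \cite[Prop.~8.5, Cor.~8.15]{DWY}.

\begin{fact}\label{fact:gt}
If $R$ is a proper henselian local domain, then the sets $aR$ with $0 \ne a \in R$ form a neighborhood basis at $0$ for a gt-henselian topology on $\Frac(R)$, the \textup{\textbf{$R$-adic topology}}.
Any field with a gt-henselian topology is large.
\end{fact}

\subsection{Regular extensions and $\pac$ fields}
We write $L^{\sep}$, $L^{\alg}$, and $\Gal(L)$ for the separable closure, algebraic closure, and absolute Galois group of $L$.
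Composita are formed in a sufficiently big algebraically closed field, and ``free'' means algebraically independent.
We use the following standard facts without comment~\cite[\S\S2.6, 2.7]{FJ}.
An extension $F/L$ is \textbf{regular} if $F$ is linearly disjoint from $L^{\alg}$ over $L$, or equivalently if $F/L$ is separable and $F \cap L^{\sep} = L$.
Regularity is transitive, and elementary extensions are regular.
If $F/L$ is regular and $E$ is free from $F$ over $L$, then $E$ and $F$ are linearly disjoint over $L$ and $EF/E$ is regular.
In characteristic $p$, an extension $F/L$ is separable exactly when some (equivalently, every) $p$-basis of $L$ stays $p$-independent in $F$.

\begin{fact}[{\cite[Prop.~11.3.5, Thm.~11.6.2]{FJ}}]\label{fact:pac}
A field is $\pac$ exactly when it is existentially closed in each of its regular extensions.
If $L$ is $\pac$ then $\Gal(L)$ is projective, so every epimorphism of profinite groups onto $\Gal(L)$ splits.
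\end{fact}

Fact~\ref{fact:eet} is the elementary equivalence theorem for $\pac$ fields~\cite[Thm.~20.3.3]{FJ}, applied after identifying $F_1$ with $F_2$.

\begin{fact}\label{fact:eet}
Let $E_1,E_2$ be $\pac$ fields with the same degree of imperfection and let $E_i/F_i$ be separable.
Let $\phi \colon F_1^{\sep} \to F_2^{\sep}$ be an isomorphism with $\phi(F_1) = F_2$.
Suppose there is an isomorphism $\theta \colon \Gal(E_1) \to \Gal(E_2)$ such that $\phi\circ\sigma = \theta(\sigma)\circ\phi$ on $F_1^{\sep}$ for all $\sigma \in \Gal(E_1)$.
Then $\phi|_{F_1}$ is a partial elementary map from $E_1$ to $E_2$.
\end{fact}

\subsection{Model theory and colorings}
We work in the language of rings.
A field is \textbf{$\kappa$-saturated} if it realizes all types over its subsets of cardinality $<\kappa$.
If $\kappa$ is uncountable and $\lambda^{<\kappa} = \lambda$, then $\kappa \le \lambda = \lambda^{\aleph_0}$, and a field of cardinality $\le \lambda$ has at most $\lambda$ such types.

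\medskip
Largeness is an elementary property, and a large field $L$ is existentially closed in $L(\!(s)\!)$; see \cite[Prop.~1.1]{pop-embedding} and \cite[Thm.~15]{kuhlmann}.
By compactness and L\"owenheim--Skolem we obtain the following.

\begin{fact}\label{fact:laurent}
If $L$ is large then $L(\!(s)\!)$ embeds over $L$ into an elementary extension of $L$ of cardinality $|L|^{\aleph_0}$.
\end{fact}

Fact~\ref{fact:coloring} is a theorem of Todorcevic~\cite{todorcevic}; see also \cite{rinot-todorcevic}.

\begin{fact}\label{fact:coloring}
For every regular $\lambda \ge \aleph_0$ there is a map $c \colon \{(\alpha,\beta) : \alpha < \beta < \lambda^+\} \to \lambda$ which takes all values on the pairs from any subset of $\lambda^+$ of cardinality $\lambda^+$.
\end{fact}

\section{Large implies complete}\label{sec:complete}

We derive Theorem~A from the following statement, which starts from an arbitrary $t$-complete subring.

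\begin{theorem}\label{thm:complete}
Let $K$ be large, let $A$ be a subring of $K$, and suppose that $A$ is $t$-complete for some non-zero $t \in A$.
Let $\kappa$ be regular and uncountable and let $\lambda = \lambda^{<\kappa} \ge |K|$.
Then there is a $t$-complete domain $B \supseteq A$ such that $\Frac(B)$ is a $\kappa$-saturated elementary extension of $K$ of cardinality $\lambda$.
\end{theorem}

Fix $t$ and $\lambda$ as in the theorem.
Lemma~\ref{lem:successor} handles the successor steps of the construction.

\begin{lemma}\label{lem:successor}
Let $L$ be large with $|L| \le \lambda$, let $A \ni t$ be a $t$-complete subring of $L$, and let $y \in L$.
Then there are $L' \succeq L$ with $|L'| \le \lambda$, a $t$-complete ring $A \subseteq A' \subseteq L'$ with $y \in \Frac(A')$, and a retraction $A' \to A$.
\end{lemma}

\begin{proof}
If $y$ is algebraic over $\Frac(A)$, multiply it by a non-zero element of $A$ so that its monic minimal polynomial has coefficients in $A$.
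Whether or not $y$ is algebraic, $M_n = A + Ay + \cdots + Ay^n$ is now a free $A$-module of finite rank.
Since $M_mM_n \subseteq M_{m+n}$, the set
\[ A' = \Big\{ \sum_{n \ge 0} c_ns^n : c_n \in M_n \text{ for all } n \Big\} \]
is a subring of $L[[s]]$.
As an $A$-module it is a direct product of copies of $A$, so it is $t$-complete.
Taking the constant term is a retraction onto $M_0 = A$, and $y = (ys)/s \in \Frac(A')$.
Fact~\ref{fact:laurent} provides $L'$.
\end{proof}

\begin{definition}
A \textbf{tower} of length $\delta$ consists of an elementary chain $(L_\alpha)_{\alpha<\delta}$ of fields of cardinality $\le \lambda$, an increasing chain of $t$-complete subrings $A_\alpha \subseteq L_\alpha$ containing $t$, and retractions $\rho_{\beta\alpha} \colon A_\beta \to A_\alpha$ such that $\rho_{\beta\alpha} \circ \rho_{\gamma\beta} = \rho_{\gamma\alpha}$ whenever $\alpha \le \beta \le \gamma < \delta$.
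\end{definition}

Lemma~\ref{lem:limit} handles the limit steps.

\begin{lemma}\label{lem:limit}
Consider a tower whose length $\delta < \lambda^+$ is a limit ordinal, and let $B = \bigcup_{\alpha<\delta} A_\alpha$.
\begin{enumerate}[leftmargin=*]
\item The tower extends to a tower of length $\delta+1$.
\item If $\delta$ has uncountable cofinality then $B$ is $t$-complete.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha \le \beta \le \gamma$ the map $\rho_{\gamma\alpha}$ extends $\rho_{\beta\alpha}$.
Taking unions gives retractions $\rho_\alpha \colon B \to A_\alpha$ with $\rho_{\beta\alpha}\circ\rho_\beta = \rho_\alpha$.
Applying $\rho_\alpha$ shows that $A_\alpha \cap t^nB = t^nA_\alpha$, so $\bigcap_n t^nB = 0$.
In case (2) the coefficients of any series $\sum_n b_nt^n$ lie in a single $A_\alpha$, where the series converges.
This proves (2).

\medskip
For (1), let $\widehat{B} \supseteq B$ be the $t$-adic completion.
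It is $t$-complete by Fact~\ref{fact:completion} and has cardinality at most $\lambda^{\aleph_0} = \lambda$.
Each $\rho_\alpha$ fixes $t$ and each $A_\alpha$ is $t$-complete, so $\rho_\alpha$ extends to a retraction $\widehat{B} \to A_\alpha$, again denoted $\rho_\alpha$.
The identities $\rho_{\beta\alpha}\circ\rho_\beta = \rho_\alpha$ persist.
Let $L = \bigcup_{\alpha<\delta} L_\alpha$, let $\mathcal{U}$ be an ultrafilter on $\delta$ containing all non-empty final segments, and consider the ring homomorphism
\[ \iota \colon \widehat{B} \to L^\delta/\mathcal{U}, \qquad \iota(a) = (\rho_\alpha(a))_{\alpha<\delta}/\mathcal{U}. \]
On $B$ it agrees with the diagonal embedding, since $\rho_\alpha(b) = b$ for $b \in A_\alpha$.

We check that $\iota$ is injective.
Suppose $\iota(a) = 0$, so $\rho_\alpha(a) = 0$ for cofinally many $\alpha$.
Given $n$, use Fact~\ref{fact:completion} to write $a = b + t^na'$ with $b \in B$ and $a' \in \widehat{B}$.
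Pick $\alpha$ with $b \in A_\alpha$ and $\rho_\alpha(a) = 0$.
Then $b = -t^n\rho_\alpha(a')$, whence $a \in t^n\widehat{B}$.
As $n$ was arbitrary, $a = 0$.

Identify $L$ with its diagonal image and $\widehat{B}$ with $\iota(\widehat{B})$.
Put $A_\delta = \widehat{B}$ and $\rho_{\delta\alpha} = \rho_\alpha$, and let $L_\delta$ be an elementary subfield of $L^\delta/\mathcal{U}$ of cardinality $\le\lambda$ containing $L \cup A_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
We build a tower with $(A_0,L_0) = (A,K)$ whose length is the ordinal product $\lambda\cdot\kappa$.
At limit stages we use Lemma~\ref{lem:limit}(1).
Once stage $\lambda\cdot\xi$ has been built, for $\xi<\kappa$, choose $N_\xi \succeq L_{\lambda\cdot\xi}$ of cardinality $\lambda$ which realizes all types over subsets of $L_{\lambda\cdot\xi}$ of cardinality $<\kappa$.
Enumerate $N_\xi$ as $(y_i)_{i<\lambda}$.
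To pass from stage $\lambda\cdot\xi+i$ to the next, apply Lemma~\ref{lem:successor} to $y_i$, using the field $N_\xi$ in place of $L_{\lambda\cdot\xi}$ when $i = 0$.
Compose the new retraction with the old ones.

Let $B = \bigcup_\alpha A_\alpha$ and $K^* = \bigcup_\alpha L_\alpha = \bigcup_{\xi<\kappa} N_\xi$.
Then $K \preceq K^*$ and $|K^*| = \lambda$, and $K^*$ is $\kappa$-saturated because $\kappa$ is regular.
Each $N_\xi$ lies in $\Frac(B)$, so $K^* = \Frac(B)$.
Finally, $\lambda\cdot\kappa$ has cofinality $\kappa$, so $B$ is $t$-complete by Lemma~\ref{lem:limit}(2).
\end{proof}

\begin{proof}[Proof of Theorem~A]
If $R$ exists then $K$ is large by Facts~\ref{fact:completion} and~\ref{fact:gt}.
Conversely, let $K$ be large, $\kappa = \aleph_1$, and $\lambda = |K|^{\aleph_0}$.
By Fact~\ref{fact:laurent} there is $K_1 \succeq K$ of cardinality $\lambda$ containing $K[[t]]$.
Apply Theorem~\ref{thm:complete} to $K[[t]] \subseteq K_1$ to obtain $B$, and put
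\[ R = K + tB, \qquad \mm = tB. \]
Then $\Frac(R) = \Frac(B) \succeq K$.
As $B$ is $t$-complete and non-zero, $t$ is not a unit of $B$, so $R = K \oplus \mm$.
Every element of $R \setminus \mm$ has the form $c(1-tb)$ with $c \in K^\times$ and $b \in B$, and has inverse $c^{-1}\sum_n (tb)^n \in R$.
Thus $R$ is a proper local domain with residue field $K$.
Since $\mm^n = t^nB$ for $n \ge 1$ and $\mm$ is $t$-adically closed in $B$, the ring $R$ is complete.
\end{proof}

\begin{corollary}\label{cor:saturated}
Let $K$ be a $\mu$-saturated large field of cardinality $\mu$, where $\mu = \mu^{<\mu}$ is uncountable.
Then $K$ is the fraction field of a proper complete local domain.
Under the continuum hypothesis this applies to every non-principal ultraproduct of the prime fields $\mathbb{F}_p$.
\end{corollary}

\begin{proof}
The cardinal $\mu$ is regular, so the proof of Theorem~A runs with $\kappa=\lambda=\mu$.
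Then $\Frac(R)$ and $K$ are elementarily equivalent and saturated of the same cardinality, hence isomorphic.
The ultraproducts are pseudofinite, $\aleph_1$-saturated, and of cardinality $2^{\aleph_0}$.
\end{proof}

The fraction field in Theorem~A is also complete as a topological field.
This sharpens \cite[Prop.~1.5]{johnson-gt}, where the topology is not claimed to be complete.

\begin{corollary}\label{cor:topology}
Every large field has an elementary extension with a gt-henselian topology in which all Cauchy filters converge.
\end{corollary}

\begin{proof}
Take $B$ and $R$ from the proof of Theorem~A and give $\Frac(R)$ the $R$-adic topology.
Since $tB \subseteq R \subseteq B$, the subgroups $aB$ with $0 \ne a \in B$ are a neighborhood basis at $0$.
A group with a complete open subgroup is complete, so it suffices to show that $B \to \varprojlim_{a \ne 0} B/aB$ is onto.
Let $x_a \in B$ satisfy $x_{ab} \equiv x_a \bmod aB$ for all non-zero $a,b \in B$.
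Given $a$, write $x_{at^{n+1}} - x_{at^n} = at^nb_n$ and put $z_a = x_a + a\sum_n b_nt^n$.
Then $z_a \equiv x_{at^n} \bmod at^nB$, so $z_a \equiv x_{t^n} \equiv z_1 \bmod t^nB$ for all $n$.
Hence $z_1 = z_a \equiv x_a \bmod aB$ for every $a$.
\end{proof}

\section{Full extensions of $\pac$ fields}\label{sec:full}

This section lets us build saturated elementary extensions of $\pac$ fields by purely algebraic steps.
The arguments are variations on the classical model theory of $\pac$ fields due to Ax, Jarden--Kiehne, and Cherlin--van den Dries--Macintyre; see \cite[Ch.~20]{FJ}.

\begin{definition}
An extension $F/L$ is \textbf{full} if it is regular, $F^{\sep} = FL^{\sep}$, and, in characteristic $p>0$, $F = LF^p$.
\end{definition}

In this case $\Gal(F) \to \Gal(L)$ is an isomorphism and any $p$-basis of $L$ is a $p$-basis of $F$.
Fullness is preserved by composition and by unions of chains.
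Fact~\ref{fact:eet} with $F_1 = F_2 = L$ gives the following.

\begin{fact}\label{fact:full}
If $L$ and $F$ are $\pac$ and $F/L$ is full, then $L \preceq F$.
\end{fact}

\begin{lemma}\label{lem:proots}
Let $F/L$ be regular of characteristic $p$ and let $Z \subseteq F$ be $p$-independent over $LF^p$.
Then $F(Z^{1/p})/L$ is regular.
\end{lemma}

\begin{proof}
Let $B$ be a $p$-basis of $L$.
Then $B$ is $p$-independent in $F$ and $LF^p = F^p(B)$, so the disjoint union $B \cup Z$ is $p$-independent in $F$.
Hence $B$ is $p$-independent over $F^p(Z) = F(Z^{1/p})^p$, and $F(Z^{1/p})/L$ is separable.
As $F(Z^{1/p})/F$ is purely inseparable, $F(Z^{1/p}) \cap L^{\sep} = F \cap L^{\sep} = L$.
\end{proof}

\begin{lemma}\label{lem:closed}
Let $L$ be $\pac$ and $F/L$ regular.
Suppose that $F$ is existentially closed in every extension of $F$ which is regular over $L$.
Then $F$ is $\pac$ and $F/L$ is full.
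\end{lemma}

\begin{proof}
Regular extensions of $F$ are regular over $L$, so $F$ is $\pac$.
By hypothesis no proper algebraic extension of $F$ is regular over $L$.
In characteristic $p$, Lemma~\ref{lem:proots} therefore gives $F = LF^p$.
By Fact~\ref{fact:pac} some closed subgroup $H \le \Gal(F)$ restricts isomorphically onto $\Gal(L)$.
Its fixed field in $F^{\sep}$ is separable over $L$ and meets $L^{\sep}$ in $L$, so it equals $F$.
Thus $H = \Gal(F)$, which gives $F^{\sep} = FL^{\sep}$.
\end{proof}

Lemma~\ref{lem:types} is needed only for part (2) of Theorem~B.

\begin{lemma}\label{lem:types}
Let $\kappa$ be uncountable, let $k$ be a $\kappa$-saturated $\pac$ field, and let $L$ be a full $\pac$ extension of $k$.
Let $q$ be a type over a subset $C \subseteq L$ with $|C|<\kappa$.
Then there is a regular extension $F/L$, generated by fewer than $\kappa$ elements, such that $q$ is realized in every full $\pac$ extension of $L$ containing $F$.
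\end{lemma}

\begin{proof}
Take an elementary substructure $(L_0,k_0)$ of the pair $(L,k)$ with $C \subseteq L_0$ and $|L_0|<\kappa$.
Since $k \preceq L$, we have $k_0 \preceq L_0$.
Every separable polynomial over $L$ splits in $L[Y]/(h)$ for some separable irreducible $h \in k[Y]$, and in characteristic $p$ every element of $L$ is a $k$-linear combination of $p$th powers.
Both properties pass to $(L_0,k_0)$, so $L_0/k_0$ is full.

Realize $q$ in some $L_1 \succeq L_0$ with $|L_1|<\kappa$, chosen free from $L$ over $L_0$.
By saturation there is an elementary embedding $\phi \colon L_1 \to k$ over $k_0$.
As $L_1/k_0$ is regular, $\phi$ extends to an isomorphism $L_1^{\sep} \to \phi(L_1)^{\sep}$ which is the identity on $k_0^{\sep}$.

\medskip
For $\sigma \in \Gal(L)$ put $\sigma' = \phi^{-1}\sigma\phi \in \Gal(L_1)$.
The maps $\sigma$ and $\sigma'$ both fix $L_0$ and agree on $k_0^{\sep}$, so they agree on $L_0^{\sep} = L_0k_0^{\sep}$.
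The extension $L_1^{\sep}/L_0^{\sep}$ is regular, so $L^{\sep}$ and $L_1^{\sep}$ are linearly disjoint over $L_0^{\sep}$.
Hence $\sigma$ and $\sigma'$ have a common extension $\tilde\sigma$ to $N = L^{\sep}L_1^{\sep}$.
The map $\sigma \mapsto \tilde\sigma$ is a continuous homomorphism $\Gal(L) \to \Gal(N/LL_1)$.
Let $H$ be its image and $F_1$ the fixed field of $H$.
Then $F_1/L$ is separable and $F_1 \cap L^{\sep} = L$, so $F_1/L$ is regular.
Also $F_1L^{\sep} = N$, because only the identity of $H$ fixes $L^{\sep}$.
Thus $N = L^{\sep}(S)$ for some $S \subseteq F_1$ with $|S|<\kappa$, and $F_1 = L(S)$ by linear disjointness.

In characteristic zero put $F = F_1$.
In characteristic $p$, let $B_0$ be a $p$-basis of $k_0$, hence of $L_0$, and extend it to a $p$-basis $B_0 \sqcup B_1$ of $L_1$.
The differentials $db$ with $b \in B_1$ form a basis of $\Omega_{F_1/L} = F_1 \otimes_{L_1} \Omega_{L_1/L_0}$.
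As $\phi(b) \in L$, the set $Z = \{b - \phi(b) : b \in B_1\}$ is $p$-independent over $LF_1^p$.
Put $F = F_1(Z^{1/p})$, which is regular over $L$ by Lemma~\ref{lem:proots}.

\medskip
Let $L' \supseteq F$ be a full $\pac$ extension of $L$.
Then $\phi(L_1) \preceq k \preceq L'$, so $L'/\phi(L_1)$ is separable.
In characteristic $p$ it follows that $B_0 \cup \phi(B_1)$ is $p$-independent in $L'$.
So is $B_0 \cup B_1$, since each $b - \phi(b)$ is a $p$th power in $L'$.
Hence $L'/L_1$ is separable too.
Every $\tau \in \Gal(L')$ restricts to an element of $\Gal(N/F_1) = H$, so $\phi\tau = \tau\phi$ on $L_1^{\sep}$.
By Fact~\ref{fact:eet} with $\theta$ the identity, $\phi|_{L_1}$ is a partial elementary map from $L'$ to $L'$.
Since $\phi \colon L_1 \to L'$ is an elementary embedding, so is the inclusion $L_1 \to L'$.
Therefore $L'$ realizes $q$.
\end{proof}

\section{Large fields with no gt-henselian topology}\label{sec:no-topology}

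We now prove Theorem~B.
\textbf{In this section $k$ is $\pac$ and not separably closed, and $\lambda \ge |k|$ is regular.}
A set is \textbf{small} if it has cardinality $<\lambda$.
Fix a monic separable irreducible $f \in k[Y]$ of degree $d \ge 2$, and put
\[ P(Z,Y) = (1+Z)f(Y) - Z. \]
For $x,a$ in an extension $K$ of $k$, we write $x \sim a$ in $K$ if $P(x-a,Y)$ has a root in $K$.
This relation persists in larger fields.

\subsection{The obstruction}
The first paragraph of the next proof is a form of Krasner's lemma; compare \cite[Thm.~4.3]{pillay-walsberg} and \cite[Prop.~4.6]{JTWY}.

\begin{lemma}\label{lem:obstruction}
Suppose that $K/k$ is regular and $K$ has a gt-henselian topology.
Then there is $X \subseteq K$ with $|X| = |K|$ such that $x \not\sim a$ in $K$ for all $x,a \in X$.
\end{lemma}

\begin{proof}
The polynomial $f$ is still irreducible over $K$.
Let $E = K(\theta)$ for a root $\theta$ of $f$.
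Identify $E$ with $K^d$ using the basis $1,\theta,\ldots,\theta^{d-1}$, and identify monic polynomials of degree $d$ with $K^d$ using their coefficients.
The characteristic polynomial is a polynomial map $\chi \colon E \to K^d$.
Over $K^{\sep}$ a linear change of coordinates turns $\chi$ into $(r_1,\ldots,r_d) \mapsto \prod_i (Y-r_i)$, whose Jacobian determinant is $\pm\prod_{i<j}(r_i-r_j)$.
So $\chi$ is a local homeomorphism at $\theta$.
As $E \setminus K$ is an open neighborhood of $\theta$, the set $\chi(E \setminus K)$ is a neighborhood of $f$.
Its members are powers of irreducible polynomials of degree $\ge 2$, so they have no roots in $K$.
Hence there is a neighborhood $W$ of $0$ such that $f - w$ has no root in $K$ for any $w \in W$.

Choose a neighborhood $X$ of $0$ such that $1+x-a \ne 0$ and $(x-a)/(1+x-a) \in W$ for all $x,a \in X$.
Then $x \not\sim a$ for all $x,a \in X$.
For each $b \in K^\times$ the neighborhood $X \cap b^{-1}X$ has a non-zero element, so $b$ is a quotient of elements of $X$.
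Thus $|X| = |K|$.
\end{proof}

\subsection{Adding edges}
Lemma~\ref{lem:irreducible} is in the spirit of Duret's proof of the independence property for $\pac$ fields~\cite{duret}.

\begin{lemma}\label{lem:irreducible}
Let $k \subseteq C \subseteq E_1,E_2$, where $C,E_1,E_2$ are algebraically closed and $E_1$ is free from $E_2$ over $C$.
If $x \in E_1 \setminus C$ and $a \in E_2 \setminus C$, then $P(x-a,Y)$ is irreducible over $E_1E_2$.
\end{lemma}

\begin{proof}
Put $u = 1+x-a$ and $\overline{C} = C(a)^{\sep}$, and view $C(x,a) = C(a,u)$ inside $\overline{C}(\!(u)\!)$.
As $x = a-1+u$ has residue transcendental over $C$, the field $C(x)$ lies in $\overline{C}[[u]]$ and embeds into the residue field $\overline{C}$.
By Hensel's lemma every separable polynomial over $C(x)$ splits in $\overline{C}[[u]]$.
Hence $M = C(x)^{\sep}C(a)^{\sep}$ embeds into $\overline{C}(\!(u)\!)$ over $C(x,a)$.

Now $P(x-a,Y) = uf(Y) + 1 - u$ has leading coefficient $u$ and unit constant term, and its other coefficients are divisible by $u$.
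Eisenstein's criterion, applied to the reversed polynomial, shows that it is irreducible over $\overline{C}(\!(u)\!)$ and hence over $M$.
It is separable because $f' \ne 0$.
So it stays irreducible over the purely inseparable extension $M' = C(x)^{\alg}C(a)^{\alg}$ of $M$.
Finally, $E_1M'/M'$ and $E_1E_2/E_1M'$ are regular, being free base changes of $E_1/C(x)^{\alg}$ and $E_2/C(a)^{\alg}$.
Thus $E_1E_2/M'$ is regular, and the polynomial is irreducible over $E_1E_2$.
\end{proof}

\begin{definition}
Let $L$ extend $k$ and let $D' \subseteq L$.
An extension $F/L$ is \textbf{supported on $D'$} if it is regular and $F = L(S)(y_a : a \in D')$, where $S$ is small and each $y_a$ is algebraic over $k(S,a)$.
\end{definition}

Lemma~\ref{lem:edges} shows that any new element can be joined to almost all members of an unused algebraically independent set.

\begin{lemma}\label{lem:edges}
Let $D \subseteq L$ be algebraically independent over $k$, let $F/L$ be supported on $D' \subseteq D$, and let $x \in F \setminus L$.
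Then there is a small set $D^*$ with the following property.
If $D'' \subseteq D \setminus (D' \cup D^*)$ and $y_a$ is a root of $P(x-a,Y)$ for each $a \in D''$, then $F(y_a : a \in D'')/L$ is supported on $D' \cup D''$.
\end{lemma}

\begin{proof}
Take $S$ and $(y_a)_{a \in D'}$ as in the definition, and add $x$ to $S$.
Only regularity needs proof.
Let $S_0 \subseteq S$ be a transcendence basis of $L(S)/L$, and extend $D$ to a transcendence basis $T$ of $L/k$.
Each element of $S$ is algebraic over $k(S_0)$ together with finitely many elements of $T$.
So there is a small $D^* \subseteq T$ such that $S$ is algebraic over $k(D^*,S_0)$.

Let $D''$ be as in the statement and fix $a \in D''$.
Put
\[ C = k(T \setminus \{a\})^{\alg}, \qquad E_1 = C(S_0)^{\alg}, \qquad E_2 = L^{\alg}. \]
Then $E_1$ is free from $E_2$ over $C$, and $a \in E_2 \setminus C$.
As $a \notin D^*$, the field $E_1$ contains $S$, and hence contains $y_b$ for all $b \in (D' \cup D'') \setminus \{a\}$.
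Also $x \notin C$, since $x$ is transcendental over $L$.
By Lemma~\ref{lem:irreducible}, $P(x-a,Y)$ is irreducible over the subfield $L^{\alg}F(y_b : b \in D'' \setminus \{a\})$ of $E_1E_2$.

For finite $J \subseteq D''$ and $F_J = F(y_a : a \in J)$ we deduce that
\[ [L^{\alg}F_J : L^{\alg}F] = d^{|J|} \ge [F_J : F]. \]
So $F_J$ is linearly disjoint from $L^{\alg}F$ over $F$.
As $F/L$ is regular, $F_J$ is linearly disjoint from $L^{\alg}$ over $L$.
Take the union over $J$.
\end{proof}

Proposition~\ref{prop:step} is the successor step in the proof of Theorem~B.

\begin{proposition}\label{prop:step}
Let $L \supseteq k$ be $\pac$ with $|L| \le \lambda$, and let $(D_i)_{i<\lambda}$ be pairwise disjoint subsets of $L$ whose union is algebraically independent over $k$.
Let $F_0 \ne L$ be a regular extension of $L$ generated by a small set.
Then there are a full $\pac$ extension $L' \supseteq F_0$ of $L$ with $|L'| \le \lambda$ and an enumeration $(x_i)_{i<\lambda}$ of $L' \setminus L$, possibly with repetitions, such that for every $i$ the set
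\[ \{a \in D_i : x_i \not\sim a \text{ in } L'\} \]
is small.
\end{proposition}

\begin{proof}
We build a continuous increasing chain $(F_i)_{i<\lambda}$ of fields of cardinality $\le\lambda$ such that $F_i/L$ is supported on a subset of $\bigcup_{j<i} D_j$.
The witnessing sets $S$ will increase, and an element $y_a$ will never be changed once chosen.
Since $\lambda$ is regular, this condition survives limit stages.

At step $i$ we treat an element $x_i \in F_i \setminus L$ and a finite system $\Sigma_i$ of polynomial equations and inequations over $F_i$.
To select them, fix a surjection $i \mapsto (j(i),\ell(i))$ from $\lambda$ onto $\lambda\times\lambda$ with $j(i) \le i$.
When $F_j$ is built, list all such pairs over $F_j$ in a sequence of length $\lambda$.
At step $i$ use entry $\ell(i)$ of list $j(i)$.

First use Lemma~\ref{lem:edges} to adjoin to $F_i$ a root of $P(x_i-a,Y)$ for all $a \in D_i$ outside a small set.
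Call the result $F_i'$.
If $\Sigma_i$ has a solution in some extension of $F_i'$ which is regular over $L$, adjoin such a solution to get $F_{i+1}$; this adds finitely many elements to $S$.
Otherwise put $F_{i+1} = F_i'$.

Let $L' = \bigcup_{i<\lambda} F_i$.
It is regular over $L$, and every element of $L' \setminus L$ is some $x_i$.
Every finite system over $L'$ is some $\Sigma_i$.
If it has a solution in an extension of $L'$ which is regular over $L$, then it received a solution at step $i$.
By Lemma~\ref{lem:closed}, $L'$ is $\pac$ and $L'/L$ is full.
\end{proof}

\subsection{The construction}
Strong colorings have long been used to build algebraic structures with no large homogeneous subsets; see for example Shelah and Stepr\=ans~\cite{shelah-steprans}.
Here the color of a pair of levels selects which elements of those levels are to be joined.

\begin{proof}[Proof of Theorem~B]
Take $c$ from Fact~\ref{fact:coloring}.
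We build a continuous chain $(K_\beta)_{\beta<\lambda^+}$ of $\pac$ fields of cardinality $\le\lambda$, each full over the earlier ones, together with enumerations
\[ K_{\beta+1} \setminus K_\beta = \{x_{\beta,i} : i<\lambda\}. \]
Put $K_0 = k$.
By Fact~\ref{fact:full} the chain is elementary, so the unions at limit stages are $\pac$.
Given $K_\beta$, let
\[ D^\beta_i = \{x_{\alpha,i} : \alpha<\beta,\ c(\alpha,\beta) = i\}. \]
Each $\alpha<\beta$ contributes to exactly one of these sets, and it contributes an element of $K_{\alpha+1}$ which is transcendental over $K_\alpha$.
So the sets $D^\beta_i$ are pairwise disjoint and their union is algebraically independent over $k$.
Obtain $K_{\beta+1}$ and $(x_{\beta,i})_{i<\lambda}$ from Proposition~\ref{prop:step}, taking $F_0 = K_\beta(s)$ with $s$ transcendental.
Let $K = \bigcup_\beta K_\beta$.
Then $k \preceq K$ and $|K| = \lambda^+$.

\medskip
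Suppose that $K$ has a gt-henselian topology and let $X$ be as in Lemma~\ref{lem:obstruction}.
Since $|X \setminus k| = \lambda^+$, there is $i<\lambda$ such that $I = \{\beta : x_{\beta,i} \in X\}$ has cardinality $\lambda^+$.
For $\beta \in I$ put
\[ N_\beta = \{\alpha \in I : \alpha<\beta,\ c(\alpha,\beta) = i\}. \]
If $\alpha \in N_\beta$ then $x_{\alpha,i} \in D^\beta_i$ and $x_{\beta,i} \not\sim x_{\alpha,i}$ in $K_{\beta+1}$.
Hence $N_\beta$ is small.
We can therefore define $g \colon I \to \lambda$ by recursion so that $g(\beta) \notin g(N_\beta)$ for all $\beta \in I$.
Some fiber of $g$ has cardinality $\lambda^+$, and $c$ does not take the value $i$ on pairs from that fiber.
This contradicts the choice of $c$.
With Fact~\ref{fact:gt}, this proves (1).

\medskip
For (2), first replace $k$ by a $\kappa$-saturated elementary extension of cardinality $\lambda$.
Each $K_\beta$ has at most $\lambda$ types over its subsets of cardinality $<\kappa$.
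By bookkeeping as in Proposition~\ref{prop:step}, we can treat one such type at each stage, so that every type which arises is eventually treated.
To treat $q$ at stage $\beta$, take $F/K_\beta$ from Lemma~\ref{lem:types} and use $F_0 = F(s)$ in place of $K_\beta(s)$.
This is allowed because $\kappa\le\lambda$, and it ensures that $K_{\beta+1}$ realizes $q$.
Every subset of $K$ of cardinality $<\kappa$ lies in some $K_\beta$, so $K$ is $\kappa$-saturated.
The argument for (1) is unaffected.
\end{proof}

Theorem~B settles the matter for all complete theories of $\pac$ fields.

\begin{corollary}\label{cor:dichotomy}
For a $\pac$ field $K$ the following are equivalent.
\begin{enumerate}[leftmargin=*]
\item $K$ is separably closed.
\item Every field elementarily equivalent to $K$ has a gt-henselian topology.
\item For some $\kappa$, every $\kappa$-saturated field elementarily equivalent to $K$ is the fraction field of a proper henselian local domain.
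\end{enumerate}
\end{corollary}

\begin{proof}
A separably closed field other than $\mathbb{F}_p^{\alg}$ has a non-trivial valuation, which is necessarily henselian.
The field $\mathbb{F}_p^{\alg}$ is covered by \cite[Thm.~1.2]{johnson-gt} and is not $\aleph_1$-saturated.
So (1) implies (2) and (3).
If (1) fails, then given an uncountable $\kappa$ we apply Theorem~B with $\lambda = (2^{\kappa+|K|})^+$, which satisfies $\lambda^{<\kappa} = \lambda$.
This refutes (2) and (3).
\end{proof}

Johnson also proved that, over a countable field, the \'etale-open sets are exactly the sets open in all gt-henselian topologies, and asked about uncountable fields~\cite[Thm.~1.8]{johnson-gt}.
This fails for the fields of Theorem~B.
There $\{0\}$ satisfies the second condition vacuously, but it is not \'etale-open because the field is large~\cite[\S1]{JTWY}.

\medskip
Under the generalized continuum hypothesis, the saturation in Theorem~B is optimal.
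For regular uncountable $\lambda$ we obtain $\lambda$-saturated pseudofinite fields of cardinality $\lambda^+$ with no gt-henselian topology, while Corollary~\ref{cor:saturated} applies to all $\lambda^+$-saturated ones of that cardinality.

\section{Krull dimension}\label{sec:dimension}

We prove Theorem~C.
Let $\Gamma = \bigoplus_{n \ge 0} \Zz e_n$, where an element is positive if its last non-zero coordinate is positive.
Let $K$ be the Hahn series field $\mathbb{C}(\!(t^\Gamma)\!)$.
Its natural valuation $v$ is henselian, so $K$ is large.

\begin{lemma}\label{lem:definable}
Every field $L \equiv K$ has an element $\pi$ such that
\[ \mathcal{O} = \{x \in L : 1+\pi x^2 \text{ is a square}\} \]
is a valuation ring whose value group is the union of its proper convex subgroups.
\end{lemma}

\begin{proof}
We first work in $K$ with $\pi = t^{e_0}$; the formula is Julia Robinson's.
If $v(x) \ge 0$ then $1+\pi x^2$ is a square by Hensel's lemma.
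If $v(x)<0$ then $v(1+\pi x^2) = e_0 + 2v(x) \notin 2\Gamma$.
So $\mathcal{O}$ is the valuation ring of $v$.

For $\eta \in \Gamma$ let $\Delta_\eta$ be the set of $\gamma$ such that the interval $[\eta-|\gamma|,\eta+|\gamma|]$ is disjoint from $2\Gamma$.
We claim that $\Delta_{e_n}$ is the convex subgroup $\Gamma_n = \sum_{j<n} \Zz e_j$.
If $\gamma \in \Gamma_n$ then the interval lies in $e_n + \Gamma_n$, which misses $2\Gamma$.
Otherwise $|\gamma| \ge e_n - \delta$ for some $0 \le \delta \in \Gamma_n$, and the interval contains $2\delta$.

Thus there is $\pi$ such that $\mathcal{O}$ is a valuation ring and every element of its value group lies in some $\Delta_\eta$ which is a proper convex subgroup.
This is a first-order statement, so it holds in $L$.
\end{proof}

\begin{proposition}\label{prop:chain}
Let $R$ be a domain with $\Frac(R) \equiv K$.
Suppose that $R$ has a non-zero ideal $I$ such that $Y^2+Y-m$ has a root in $R$ for every $m \in I$.
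Then $R$ has a chain of non-zero prime ideals with intersection zero.
\end{proposition}

\begin{proof}
Let $L = \Frac(R)$, take $\pi$ and $\mathcal{O}$ from Lemma~\ref{lem:definable}, and let $w$ be the valuation of $\mathcal{O}$.
Choose a non-zero $b \in I$ with $\pi b \in R$.
For $r \in R$ we have $m = \pi b^2r^2 \in I$.
If $z^2+z = m$ then $(1+2z)^2 = 1+\pi(2br)^2$.
Hence $2bR \subseteq \mathcal{O}$.

Let $\Delta$ range over the proper convex subgroups of the value group which contain $w(2b)$.
The corresponding coarsening $w_\Delta$ is non-negative on $R$, so $\mathfrak{p}_\Delta = \{r \in R : w_\Delta(r)>0\}$ is prime.
It is non-zero because $w_\Delta$ is non-trivial on $\Frac(R)$.
These primes form a chain, and their intersection is zero because the subgroups $\Delta$ exhaust the value group.
\end{proof}

A chain as in Proposition~\ref{prop:chain} is infinite.
Taking $I$ to be the maximal ideal of a proper henselian local domain proves Theorem~C.

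\medskip
The same example shows that $\Frac(B)$ cannot be replaced by $B[1/t]$ in Theorem~\ref{thm:complete}.
Indeed, if $B$ is a $t$-complete domain with $t \ne 0$, then $I = tB$ satisfies the hypothesis of Proposition~\ref{prop:chain} by Hensel's lemma.
If $B[1/t]$ is a field then every non-zero prime of $B$ contains $t$, so $B[1/t] \not\equiv K$.

\section{Open problems}
The results above leave the following questions open.

\begin{question}
For which complete theories of large fields does every model have a gt-henselian topology?
\end{question}

Corollary~\ref{cor:dichotomy} answers this only for $\pac$ theories.

\begin{question}
Is it provable in ZFC that a non-principal ultraproduct of the fields $\mathbb{F}_p$ has a gt-henselian topology?
\end{question}

This holds under the continuum hypothesis by Corollary~\ref{cor:saturated}.
By Theorem~B, a proof in ZFC would have to use more than $\aleph_1$-saturation.

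\end{document}
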